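\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Bifurcation diagrams of the Kowalevski top\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-dimensional Kowalevski top in $n-1$ constant fields is an integrable Hamiltonian system with $n(n-1)/2$ degrees of freedom. Its phase topology has been studied for $n=3$. For every $n$ we find the critical set of the integral map, the exact bifurcation diagram, the region of existence of motions and the number of Liouville tori. A value of the integral map is a plane curve of degree $n-1$, and the last three answers are read from the position of this curve relative to a fixed parabola. The greatest number of tori in a regular integral manifold is $2^{\lfloor (n-1)^2/2\rfloor+1}$. It is attained at Harnack curves.
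\end{abstract}

\section{Introduction}

The Lax representation of A.G.~Reyman and M.A.~Semenov-Tian-Shansky \cite{RS,BRS} places the case of S.~Kowalevski in a series of integrable tops of arbitrary dimension. One member of the series is an axially symmetric $n$-dimensional body in $n-1$ constant fields. For unequal intensities it has no continuous rotational symmetry. With a single field it was introduced by A.M.~Perelomov \cite{Per}. For $n=3$ it is the top in two constant fields first considered by O.I.~Bogoyavlensky \cite{Bog}.

For $n=3$, M.P.~Kharlamov \cite{Kh05} found the critical set of the integral map, the surfaces carrying the bifurcation diagram, and bounds for the values of the integrals. Explicit inequalities for the diagram followed in \cite{Kh06}. Kharlamov and P.E.~Ryabov classified the singularities \cite{RK} and built a topological atlas, which includes the numbers of tori \cite{KR}. Critical sets of the corresponding gyrostats are treated in \cite{Kh09,Kh14}. These works rest on explicit calculations in three dimensions. We know of no such results for $n\geqslant4$.

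Spectral curves offer another approach. M.~Audin and R.~Silhol \cite{AS} studied the tori of the classical top by means of real Prym varieties. A.~Izosimov \cite{Iz} related the singularities of integrable systems on $\mathfrak{gl}_n$-valued polynomials to those of their spectral curves. In our problem the discriminant of the curve gives only an outer bound for the diagram. One must still decide which curves belong to real motions, and which to real critical motions. For this we adapt the scaled trace forms of E.A.~Bender \cite{Ben}, which C.~Hanselka \cite{Han} used to represent real-rooted polynomials by symmetric matrices.

This paper determines, for all $n$, the critical set (Theorem~\ref{th1}), the bifurcation diagram (Theorem~\ref{th2}), the image of the integral map (Theorem~\ref{th3}), and the number of Liouville tori with its sharp upper bound (Theorem~\ref{th4}).

\section{Preliminaries}\label{sec2}

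Fix $n\geqslant3$ and put $q=n-1$, $N=2q+1$. Let $e_1,\dots,e_n$ be the moving frame and $E$ the $n\times q$ matrix with columns $e_1,\dots,e_q$. The angular momentum and the angular velocity of the top are
$$
\ell=\begin{pmatrix}X&w\\-w^T&0\end{pmatrix},\qquad
\Omega=\begin{pmatrix}2X&w\\-w^T&0\end{pmatrix},\qquad X\in so(q),\quad w\in\RR^q .
$$
Constant fields $\boldsymbol\alpha_j$ applied at points ${\bf r}_j\perp e_n$ enter through the $n\times q$ matrix $F=\sum\boldsymbol\alpha_j{\bf r}_j^TE$. The equations of motion and the energy are
\begin{equation}\label{motion}
\dot\ell=[\ell,\Omega]+FE^T-EF^T,\quad \dot F=-\Omega F,\quad
H=-\tfrac14\tr\ell\Omega-\tr E^TF .
\end{equation}
The matrix $F^TF$ is constant. After a rotation of the first $q$ axes,
\begin{equation}\label{cas}
F^TF=\diag(a_1^2,\dots,a_q^2),\qquad a_1\geqslant\dots\geqslant a_q\geqslant0 .
\end{equation}
The phase space $P$ consists of the pairs $(\ell,F)$ satisfying (\ref{cas}). Following \cite{Kh05}, we call the problem {\it irreducible} if $a_1>\dots>a_q>0$. Then $P\cong T^*SO(n)$. Irreducibility is assumed in Sections \ref{sec3}, \ref{sec4} and \ref{sec6}.

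For an $n\times q$ matrix $A$ write $\hat A=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. Put
$$
M=\diag(\ell,-X),\quad L(\lambda)=\lambda\hat E+M+\lambda^{-1}\hat F,\quad T=\lambda L,\quad \eta=\diag(1_n,-1_q).
$$
By \cite{RS,BRS}, equations (\ref{motion}) take the form $\dot L=[L,\lambda\hat E+\diag(\Omega,0)]$, and the spectral invariants of $L$ are in involution on $P$. We identify a point of $P$ with its matrix $L$. Note that
\begin{equation}\label{sym}
L(\lambda)^T=-L(-\lambda),\qquad \eta L(\lambda)\eta=L(-\lambda).
\end{equation}
Throughout the paper $s=\lambda^2$. We also use Perelomov's symmetric matrix
$$
W=E^TF+F^TE+X^2-ww^T .
$$

\begin{lemma}\label{lem1}
There is a real polynomial $Q(s,z)$ of total degree $q$, monic in $z$, such that
\begin{equation}\label{Q}
\det(\nu-T(\lambda))=\nu\,Q(s,\nu^2-s^2).
\end{equation}
It satisfies $Q(0,z)=\prod(z-a_i^2)$, and its part of degree $q$ is $Q^{\rm top}=\det(z-sW)$.
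\end{lemma}

\begin{proof}
By (\ref{sym}) the determinant is even in $\lambda$ and odd in $\nu$. This defines $Q$, and $T(0)=\hat F$ gives $Q(0,z)$.

Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projectors of $\hat E$ for the eigenvalues $1,-1,0$. Their ranges consist of the vectors $(Ey,y)$, $(Ey,-y)$ and the multiples of $e_n$. We have $\Pi_+M\Pi_+=0$. In the coordinate $y$, the operator
$$
\Pi_+\bigl(\hat F+M(\Pi_0+\tfrac12\Pi_-)M\bigr)\Pi_+
$$
equals $W/2$. Let $\zeta_i$ be the eigenvalues of $W$. Taking the Schur complement, we see that $T$ has $q$ eigenvalues $\nu=s+\zeta_i/2+o(1)$ as $s\to\infty$. So the roots of $Q(s,\cdot)$ are $z_i(s)=\zeta_is+o(s)$, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem2}
Put $\Phi(s)=(-1)^qQ(s,-s^2)$. There is a vector $\pi(\lambda)=\lambda^{2q}e_n+\dots$, polynomial in $\lambda,\ell,F$, such that
$$
T\pi=0,\qquad \pi(-\lambda)=\eta\pi(\lambda),\qquad \pi^T\eta\pi=\Phi(s).
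$$
The dimension of $\ker T(\lambda)$ is odd, and it exceeds $1$ exactly when $\pi(\lambda)=0$.
\end{lemma}

\begin{proof}
The matrix $\eta T$ is skew-symmetric of odd order. Its signed principal Pfaffians form a vector $\pi$ with $\adj(\eta T)=\pi\pi^T$, and we fix the overall sign by the leading term. Then $\adj T=(-1)^q\pi\pi^T\eta$, while $\tr\adj T=Q(s,-s^2)$ by (\ref{Q}). From (\ref{sym}) we get $\pi(-\lambda)=\pm\eta\pi(\lambda)$, and the leading term gives the plus sign.
\end{proof}

Let $\cQ$ be the affine space of real polynomials of total degree $q$ with $Q(0,z)=\prod(z-a_i^2)$. Its dimension is $n(n-1)/2$. The {\it integral map} is
$$
J:P\to\cQ,\qquad (\ell,F)\mapsto Q .
$$
The coefficient of $sz^{q-1}$ equals $-\tr W=2H$, so $J$ is proper.

\medskip
{\bf Remark.} For $n=3$ let $F=(\boldsymbol\alpha\ \boldsymbol\beta)$, and let $\ell$ be the cross product with ${\bf l}=(2\omega_1,2\omega_2,\omega_3)/\sqrt2$. Up to a time scale, (\ref{motion}) is then the system of \cite{Kh05}. Here
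$$
\pi=({\bf A}\times{\bf B}-sl_3{\bf l},\,-\lambda\,{\bf l}\cdot{\bf B},\,\lambda\,{\bf l}\cdot{\bf A}),\qquad
{\bf A}=\boldsymbol\alpha+se_1,\quad{\bf B}=\boldsymbol\beta+se_2 .
$$
In the notation of \cite{Kh05}, where $g,k,h$ are the values of the integrals, $a=a_1$, $b=a_2$, $p^2=a^2+b^2$ and $r^2=a^2-b^2$, we obtain
\begin{equation}\label{conic}
Q=z^2+(2hs-p^2)z+(h^2-k)s^2-2gs+a^2b^2 .
\end{equation}
Thus $J$ is equivalent to the integral map of \cite{Kh05}, and $\Phi$ is the quartic in Theorem~2 of that paper.

\section{Critical set of the $n$-dimensional Kowalevski top}\label{sec3}

Let $\sigma\subset P$ be the set of critical points of $J$.

\begin{theorem}\label{th1}
The set $\sigma$ is the union of the following sets:

1) the set $\mathfrak M$, where $W$ has a multiple eigenvalue;

2) the set $\mathfrak N$, where for some $\lambda\in\CC\setminus\{0\}$ the matrix $L(\lambda)$ has two independent eigenvectors with the same non-zero eigenvalue;

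3) the set $\mathfrak O$, where $\pi(\lambda)=0$ for some $\lambda\in\CC\setminus\{0\}$.
\end{theorem}

\begin{proof}
1. The differential of the determinant vanishes at matrices of corank at least two. Hence a point of $\mathfrak M$ is critical for some function $Q^{\rm top}(1,\zeta)$, and a point of $\mathfrak N$ is critical for some $Q(s_0,z_0)$ with $s_0\ne0$. By Lemma~\ref{lem2}, a point of $\mathfrak O$ is critical for some $\Phi(s_0)$ with $s_0\neq0$. These are non-constant affine functions $\cQ\to\CC$, so all three sets lie in $\sigma$.

2. Let $L\in\sigma$. The power sums $p_j(s)=\sum_i z_i(s)^j$, $1\leqslant j\leqslant q$, are polynomials of degree at most $j$ with fixed constant terms. By Newton's formulas their other coefficients are coordinates on $\cQ$. With $Z=T^2-s^2$ we have $\delta p_j=js\tr(Z^{j-1}L\,\delta L)$. So there is a non-zero real expression
$$
f(s,z)=\sum_{0\leqslant i\leqslant j<q}c_{ij}s^{-i}z^j
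$$
such that, for $Y=f(s,Z)L=\sum Y_j\lambda^j$, the constant term of $\tr(Y\delta L)$ vanishes:
$$
\tr(Y_0\,\delta M)+\tr(Y_1\,\delta\hat F)=0
$$
for all variations tangent to $P$. The matrix $Y$ satisfies (\ref{sym}). Varying $\ell$ gives $Y_0=\diag(EyE^T,y)$ with $y\in so(q)$, so $[\hat E,Y_0]=0$. The variations $\delta F=\xi F$, $\xi\in so(n)$, give $[\hat F,Y_1]=\diag(0,u)$ with $u\in so(q)$.

The constant term of $[L,Y]=0$ reads
$$
[\hat E,Y_{-1}]+[M,Y_0]+[\hat F,Y_1]=0 .
$$
Multiply it by $\diag(EuE^T,u)$ and take the trace. The first term contributes zero, since this factor commutes with $\hat E$. The second contributes $\tr X[y,u]-\tr X[y,u]=0$. Thus $\tr u^2=0$ and $u=0$.

Put $Y_+=\sum_{j\geqslant1}Y_j\lambda^j$. Comparing degrees in $[L,Y_+]=-[L,Y-Y_+]$ gives
$$
[L,Y_+]=[\hat F,Y_1]-\lambda[\hat E,Y_0]=0 .
$$

3. Suppose that $L\notin\mathfrak M\cup\mathfrak N\cup\mathfrak O$. Since $\hat F$ has simple spectrum, the matrices $1,T,\dots,T^{2q}$ form a basis of the centralizer of $T(\lambda)$ for every $\lambda\in\CC$. So $Y_+$ is their combination with coefficients polynomial in $\lambda$. By (\ref{sym}), only odd powers of $T$ occur, and their coefficients are odd in $\lambda$. Hence $Y_+=s\,g(s,Z)L$ for a polynomial $g$ with $\deg_zg<q$.

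The matrix $Y-Y_+$ is bounded as $\lambda\to\infty$, while the non-zero eigenvalues of $L$ tend to infinity. Therefore $(f-sg)(s,z_i(s))\to0$ for all $i$. The limits $\zeta_i$ of $z_i(s)/s$ are distinct. By Lagrange interpolation, the coefficient of $z^j$ in $f-sg$, multiplied by $s^j$, tends to zero. This product is a polynomial in $s$, so it vanishes. Thus $f=sg$, which is impossible because $f\neq0$ contains no positive powers of $s$.
\end{proof}

{\bf Remark.} For $n=3$ we have $(\zeta_1-\zeta_2)^2=k$, so $\mathfrak M$ generalizes the 1st Appelrot class. The sets $\mathfrak N$ and $\mathfrak O$ are mapped into the parts of the diagram associated in \cite{Kh05} with the 2nd and 3rd classes and with the 4th class, respectively.

\section{Bifurcation diagram}\label{sec4}

Let $\Delta=J(P)$ be the region of existence of motions and $\Sigma=J(\sigma)$ the bifurcation diagram. For $Q\in\cQ$ let $\cC$ be the complex projective curve $Q=0$. Put
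$$
v=z+s^2,\qquad \Gamma_0=\{(s,z)\in\RR^2:\ Q=0,\ v\leqslant0\}.
$$
Thus $\Gamma_0$ is the part of the real curve on or inside the parabola $v=0$. An {\it inner node} is a real ordinary double point of $\cC$ with real branches and with $v<0$.

\begin{theorem}\label{th2}
A value $Q\in\Delta$ belongs to $\Sigma$ if and only if at least one of the following conditions holds:

1) $Q^{\rm top}(1,z)$ has a multiple root;

2) $\cC$ has a singular point in $\CC^2$ which is not an inner node;

3) some inner node lies on a simple closed curve contained in $\Gamma_0$;

4) $\Phi$ has a multiple complex root.
\end{theorem}

The proof uses an algebraic model of $J^{-1}(Q)$. Call $Q$ {\it positive} if for every $s\leqslant0$ all roots of $Q(s,\cdot)$ are real and satisfy $v\geqslant0$. For imaginary $\lambda$ the matrix $T(\lambda)$ is Hermitian, so every value of $J$ is positive. Call $Q$ {\it strictly positive} if, moreover, these roots are simple and satisfy $v>0$, and condition 1) fails.

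Fix a strictly positive $Q\in\cQ$, not assumed to lie in $\Delta$. The curve $\cC$ is reduced, and it is smooth on the line $s=0$ and at infinity. The closure $\Gamma_-$ in $\RR P^2$ of its real part over $s\leqslant0$ consists of $q$ disjoint arcs. The derivative $Q_z$ keeps its sign on each of them. The set $\Gamma_0$ is compact and lies in the half-plane $s>0$.

Put
$$
A=\RR[s,s^{-1}],\qquad \chi=(-1)^q\mu\,Q(s,s\mu^2-s^2),\qquad R=A[\mu]/(\chi).
$$
If $J(L)=Q$, then $\chi=(-s)^q\det(\mu-L)$. The total ring of fractions of $R$ is $\cK=\cK_1\times\RR(s)$, where the second factor corresponds to the line $\mu=0$. Denote by $*$ the involution $\mu\mapsto-\mu$.

For $\mu\ne0$ the curve $\chi=0$ is an unramified double cover $\mu^2=v/s$ of an open part of $\cC$. A maximal ideal with $\mu\neq0$ is $*$-invariant exactly when it lies over a real point with $sv<0$. All such points belong to $\Gamma_-\cup\Gamma_0$. The singular points with $\mu=0$ correspond to the roots of $\Phi$. Since $\chi=\mu(\Phi(s)+O(\mu^2))$, such a point is a node if the root is simple, and has multiplicity at least three otherwise.

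By a {\it lattice} we mean a finitely generated $R$-submodule $\Lambda$ spanning a free $\cK$-module $V$ of rank one, together with a symmetric $\RR(s)$-bilinear form $B$ on $V$, such that

(a) $B$ is unimodular on $\Lambda$ over $A$ and positive definite for all $s<0$;

(b) $B(\mu x,y)=-B(x,\mu y)$;

(c) $B(x_0,x_0)=\Phi$ for some $x_0\in V$ with $\mu x_0=0$.

\noindent
A point $L\in J^{-1}(Q)$ defines the lattice
$$
\Lambda_L=\{x\in\RR[\lambda,\lambda^{-1}]^N:\ x(-\lambda)=\eta x(\lambda)\},\qquad B(x,y)=x^T\eta y,
$$
in which $\mu$ acts as $L$ and $x_0=\pi$. At a point $(s,\mu)$, the minimal number of local generators of $\Lambda_L$ is the corank of $L(\lambda)-\mu$. By Theorem~\ref{th1}, {\it $L$ is a regular point of $J$ if and only if $\Lambda_L$ is an invertible $R$-module}.

\begin{lemma}\label{lem3}
Every lattice is isomorphic to $\Lambda_L$ for some $L\in J^{-1}(Q)$. The point $L$ and the isomorphism are unique up to the action of the matrices
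\begin{equation}\label{signs}
\diag(\varepsilon_1,\dots,\varepsilon_n,\varepsilon_1,\dots,\varepsilon_q),\qquad \varepsilon_i=\pm1 .
\end{equation}
\end{lemma}

\begin{proof}
We use the spectral factorization theorem \cite{Yo,Ya}: a real polynomial matrix $G$ with $G(\lambda)^T=G(-\lambda)$, positive semidefinite on the imaginary axis, equals $C(-\lambda)^TC(\lambda)$ for a real square polynomial matrix $C$.

Choose an $A$-basis of the lattice whose Gram matrix is polynomial in $s$, and factor this matrix. Its determinant is a monomial, so $C$ is invertible over $\RR[\lambda,\lambda^{-1}]$. Since the Gram matrix is even in $\lambda$, the Laurent polynomial $\eta'=C(-\lambda)C(\lambda)^{-1}$ is unitary on the imaginary axis. Hence $\eta'$ is constant, and it is an orthogonal involution.

Multiplication by $C$ identifies $\Lambda$ with the Laurent vectors satisfying $x(-\lambda)=\eta'x(\lambda)$, and $B$ with $x^T\eta'y$. The operator $\mu$ becomes a Laurent matrix $L$ satisfying (\ref{sym}) with $\eta'$ in place of $\eta$. On the imaginary axis $L$ is skew-Hermitian, so its norm equals its spectral radius. Its non-zero eigenvalues are $\pm\lambda+O(\lambda^{-1})$ at infinity and $\pm a_i\lambda^{-1}+O(\lambda)$ at zero. Therefore $L=\lambda L_1+L_0+\lambda^{-1}L_{-1}$. The symmetric matrix $L_1$ anticommutes with $\eta'$, and its eigenvalues are $0$ and $\pm1$, the latter with multiplicity $q$.

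On the imaginary axis $|x_0|^2=\Phi(\lambda^2)$, so the leading term of $x_0$ at infinity has even degree $2q$. Its coefficient spans $\ker L_1$, and hence $\eta'=1$ on $\ker L_1$. In a suitable orthonormal basis we thus have
$$
\eta'=\eta,\qquad L_1=\hat E,\qquad L_0=\diag(\ell,X'),\qquad L_{-1}=\hat F .
$$
The operator $\Pi_+L_0\Pi_+$ is the real skew-symmetric matrix $(X+X')/2$. Its eigenvalues are the limits of $\mu-\lambda$, which are zero. Hence $X'=-X$. Conjugation by $\diag(O,1,O)$ with a suitable $O\in O(q)$ gives (\ref{cas}).

An isomorphism $\Lambda_{L'}\to\Lambda_L$ is a Laurent matrix unitary on the imaginary axis, so it is constant. It commutes with $\eta$ and $\hat E$ and preserves (\ref{cas}). Since the $a_i$ are distinct, it has the form (\ref{signs}).
\end{proof}

To construct lattices we use scaled trace forms, as in \cite{Ben,Han}. After $V$ is identified with $\cK$, a lattice becomes a fractional ideal $I$ of $R$ with the form
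$$
B_c(x,y)=\Tr_{\cK/\RR(s)}\frac{xy^*}{c\,\chi_\mu},\qquad c=c^*\in\cK^\times .
$$
Write $R:I=\{x\in\cK: xI\subset R\}$. By Euler's lemma, $R$ is self-dual for the form $\Tr(xy/\chi_\mu)$, so $R:I$ is the $A$-dual of $I$. In particular, $I\mapsto R:I$ is an involution that reverses inclusions and preserves lengths of quotients. We have $\chi_\mu=2(-1)^qvQ_z$ in $\cK_1$ and $\chi_\mu=\Phi$ in $\RR(s)$. Let $c_0$ be the second component of $c$. Then $(I,B_c)$ is a lattice if and only if
\begin{equation}\label{lat}
I=c\,(R:I^*),\qquad c_0\text{ is a square},\qquad (-1)^qc\,Q_z>0\text{ almost everywhere on }\Gamma_- .
\end{equation}

\begin{lemma}\label{lem4}
For every strictly positive $Q$ there exists an invertible lattice.
\end{lemma}

\begin{proof}
In homogeneous coordinates $(s:z:t)$ choose a positive definite quadratic form $\omega$ that does not vanish at the singular points of $\cC$ or at its complex intersections with the parabola. The function $\hat v=(zt+s^2)/\omega$ on $\RR P^2$ is positive on $\Gamma_-$ and non-positive on $\Gamma_0$.

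Quotients of forms of degree $2j$ by $\omega^j$, $j\geqslant0$, are dense in $C^1(\RR P^2)$. Take such a quotient $\varphi$ that is negative on $\Gamma_0$ and has the sign of $(-1)^qQ_z$ on each arc of $\Gamma_-$. For large $\tau$, the function
$$
c=1+\tau\hat v\varphi
$$
has the sign required in (\ref{lat}). It vanishes neither on $\Gamma_-\cup\Gamma_0$ nor at a singular point of $\cC$. Every component of $\cC$ contains an arc of $\Gamma_-$, so $c\in\cK^\times$. Also $c_0=1$.

Thus $c$ is a unit at all singular and all $*$-invariant maximal ideals of $R$. Its zeros and poles are smooth points, interchanged in pairs by $*$. Choosing one point from each pair, we obtain an invertible ideal $I$ with $II^*=cR$. This gives (\ref{lat}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
1. A point of $\mathfrak M$ in $J^{-1}(Q)$ gives condition 1). A point of $\mathfrak O$ gives condition 4), by Lemma~\ref{lem2}. A point of $\mathfrak N$ gives a singular point of $\cC$, because both partial derivatives of (\ref{Q}) vanish there.

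Suppose that $Q\in\Delta$ is not strictly positive. Then $W$, or the Hermitian matrix $T$ for some $s<0$, has a multiple eigenvalue. So every point of $J^{-1}(Q)$ is critical, and one of 1), 2), 4) holds. From now on $Q$ is strictly positive. By Lemma~\ref{lem3}, we must show that a non-invertible lattice exists exactly in cases 2), 3), 4).

2. Let 2) or 4) hold; a singular point of $\cC$ on the parabola falls under 4). Let $\mathfrak m$ be a corresponding singular maximal ideal of $R$. It suffices to find a non-invertible fractional ideal $\mathfrak n$ with $R:\mathfrak n^*=\mathfrak n$. Indeed, if $(I,B_c)$ is given by Lemma~\ref{lem4}, then $(\mathfrak nI,B_c)$ satisfies (\ref{lat}).

If $\mathfrak m\ne\mathfrak m^*$, take $\mathfrak n=\mathfrak m\,(R:\mathfrak m^*)$.

Let $\mathfrak m=\mathfrak m^*$ and $R'=R:\mathfrak m$. As $\mathfrak m$ is not invertible, $\mathfrak mR'=\mathfrak m$. So $R'$ is a ring, and $R'/\mathfrak m$ is a two-dimensional algebra over $R/\mathfrak m$. We claim that it has a one-dimensional ideal $\mathfrak n/\mathfrak m$ with $\mathfrak n\mathfrak n^*\subset\mathfrak m$. If the algebra is not reduced, take its nilradical.

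If it is reduced, the singularity is a node. To see this, complexify and complete at the point. Then $R'$ becomes a product of two one-dimensional local rings, and $\mathfrak m$ becomes the product of their maximal ideals. Since $\dim\mathfrak m/\mathfrak m^2=2$, both rings are regular, and the completed local ring of the curve is $\CC[[t_1,t_2]]/(t_1t_2)$. We are therefore in case 2), over a real node of $\cC$ with $v<0$. It is not an inner node, so its branches are complex conjugate. They define one closed point of the normalization of $\cC$, with residue field $\CC$, and this point splits in the double cover. Hence $*$ interchanges the factors of $R'/\mathfrak m=\CC\times\CC$. Either factor proves the claim.

Now $\mathfrak n\subset R:\mathfrak n^*$, and both have colength one in $R'$, so they coincide. The ideal $\mathfrak n$ is not invertible, because it is a module over $R'\ne R$.

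3. In the remaining steps 2) and 4) fail. Then $\Gamma_0$ consists of isolated ovals and a finite graph. The vertices of the graph are the inner nodes, of degree four, and the points on the parabola, of degree one.

Let 3) hold. In the component of $\Gamma_0$ containing the node, choose a simple closed curve $\gamma$ that bounds a minimal disc. It contains a node, and it changes branch at every node on it. Otherwise exactly one half-edge at some node would enter the disc. The disc has no vertices of odd degree, so a trail starting along this half-edge would reach $\gamma$ at another node and cut off a smaller disc.

At each node of $\gamma$, a line therefore separates the two half-edges of $\gamma$ from the other two. By a partition of unity there is a smooth function $\tilde c$ on $\RR P^2$ with the following properties. It equals $1$ near the parabola and has the sign of $(-1)^qQ_z$ on $\Gamma_-$. At the nodes of $\gamma$ it has a simple zero along each branch. It is negative on the rest of $\gamma$ and positive on $\Gamma_0\setminus\gamma$.

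Approximate $(\tilde c-1)/\hat v$ in $C^1$ by a quotient $\varphi$ as in Lemma~\ref{lem4}, keeping its values at these nodes. Then $c=1+\hat v\varphi$ has the same signs and simple zeros on $\Gamma_-\cup\Gamma_0$. At a maximal ideal $\mathfrak m$ over a node of $\gamma$, the ring $R:\mathfrak m$ is locally the normalization, so $c\,(R:\mathfrak m)=\mathfrak m$ locally. Define $I$ to be $\mathfrak m$ at these points, and as in Lemma~\ref{lem4} elsewhere. This is a non-invertible lattice.

4. Conversely, let $(I,B_c)$ be a non-invertible lattice. By step 1 it is locally principal at the points with $\mu=0$. So it fails to be principal at some inner node.

Where $I$ has a local generator $f$, condition (\ref{lat}) gives $c=uff^*$ with a unit $u$. On $\Gamma_0$ we have $ff^*=|f|^2$, so $c$ has constant sign in a punctured neighbourhood of this point in $\Gamma_0$. At a vertex on the parabola the sign is positive, since $c_0=uf_0^2$ is a square on the line $\mu=0$.

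At a node, a non-principal fractional ideal is locally $fR'$, where $R'$ is the normalization. There (\ref{lat}) gives $c\,\mathfrak m=ff^*R'$. Hence $c$ has odd order on both branches and is negative on exactly two half-edges.

Thus the edges with $c\leqslant0$ form a subgraph that contains this node and has only even degrees. Such a graph is a union of cycles, so 3) holds.
\end{proof}

{\bf Remark.} For $n=3$ put $m=p^2h-2g$. The conic (\ref{conic}) is a pair of lines when $m^2=r^4k$. For $m\ne0$ they meet at $s=r^4/2m$, and their common point is not an inner node exactly when
$$
2p^2m^2-2r^4hm+r^8\geqslant0 .
$$
This is the inequality in Proposition~3 of \cite{Kh05}. Condition 3) cannot occur for $n=3$. It appears for $n=4$, for example when $\cC$ consists of three lines forming a triangle in the domain $s>0$, $v<0$.

\section{The region of existence of motions}\label{sec5}

In this section the intensities may coincide or vanish. In particular, Perelomov's top in one field is included.

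\begin{theorem}\label{th3}
For any $a_1\geqslant\dots\geqslant a_q\geqslant0$, a polynomial $Q\in\cQ$ belongs to $\Delta$ if and only if, for every $s\leqslant0$, all roots of $Q(s,\cdot)$ are real and not less than $-s^2$.
\end{theorem}

\begin{proof}
The condition is necessary because $T$ is Hermitian for imaginary $\lambda$. To prove sufficiency we use Nuij's perturbation \cite{Nu}.

Let $f(z)$ be a real-rooted polynomial of degree $q$, and let $\tau>0$. Passing to $f-\tau f'$ lowers the multiplicity of each root by one. It also creates one simple root between any two consecutive distinct roots, and one to the right of the greatest root. After $q$ such steps all roots are simple and exceed the least root of $f$.

For a positive $Q$ and $\varepsilon>0$ put
$$
Q_\varepsilon=\bigl(1-\varepsilon(1-s)\partial_z\bigr)^qQ .
$$
This polynomial is monic in $z$ and has total degree $q$. The polynomial $Q^{\rm top}(-1,z)=\lim_{t\to+\infty}t^{-q}Q(-t,tz)$ is real-rooted, and
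$$
Q_\varepsilon^{\rm top}(-1,z)=(1-\varepsilon\partial_z)^qQ^{\rm top}(-1,z).
$$
Hence $Q_\varepsilon$ is strictly positive. The roots of $Q_\varepsilon(0,z)$ are distinct positive numbers $a_i(\varepsilon)^2$, and they tend to $a_i^2$ as $\varepsilon\to0$.

By Lemmas \ref{lem3} and \ref{lem4}, $Q_\varepsilon$ is attained at a point $(\ell_\varepsilon,F_\varepsilon)$ of the irreducible problem with intensities $a_i(\varepsilon)$. Both $F_\varepsilon$ and the energy stay bounded, and therefore so does $\ell_\varepsilon$. Any limit point lies in $J^{-1}(Q)$.
\end{proof}

{\bf Remark.} For $n=3$ we have $Q=v^2-(2s^2-2hs+p^2)v+\Phi(s)$, with discriminant $4ks^2-4ms+r^4$. So $\Delta$ is given exactly by
$$
k\geqslant0,\qquad p^2h-2g+r^2\sqrt k\geqslant0,\qquad h\geqslant-\sqrt2\,p,\qquad \Phi(s)\geqslant0\ \text{ for }s\leqslant0 .
$$
Two lines through $(0,a^2)$ and $(0,b^2)$ that meet in the domain $s>0$, $v<0$ give a positive polynomial, which is in general a regular value. Hence $\Sigma$ is strictly smaller than the intersection of $\Delta$ with the discriminant surfaces. Theorem~2 of \cite{Kh05} should therefore be read together with the inequality quoted in the previous remark.

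\section{The number of Liouville tori}\label{sec6}

Call $Q\in\Delta$ {\it generic} if $\cC$ is non-singular and conditions 1) and 4) of Theorem~\ref{th2} fail. Such a value is regular and strictly positive. Generic values are dense in $\Delta\setminus\Sigma$, where the number of tori is locally constant. Put
$$
\Gamma_+=\{(s,z)\in\RR^2:\ Q=0,\ s\geqslant0,\ v\geqslant0\}.
$$
Call the ovals of $\Gamma_0$ and the bounded connected components of $\Gamma_+$ {\it marked}. Let $\kappa(Q)$ be their total number.

\begin{theorem}\label{th4}
(i) For generic $Q$, the manifold $J^{-1}(Q)$ consists of $2^{\kappa(Q)}$ tori.

(ii) In every irreducible problem, the greatest number of tori in a regular integral manifold is $2^{\lfloor q^2/2\rfloor+1}$.
\end{theorem}

Fix a generic $Q$. Let $\tilde\cC$ be the smooth projective real curve with function field $\cK_1$. It is the double cover $\mu^2=v/s$ of $\cC$. The cover is ramified at the $2q$ points on the parabola, the $q$ points $o_i=(0,a_i^2)$ and the $q$ real points $\infty_i$ at infinity. Let $S$ be the set of the first $3q$ points. All divisors and functions below are defined over $\RR$, and $\Nm$ is the push-forward to $\cC$.

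Consider the divisors $D$ on $\tilde\cC$ that avoid the ramification points and satisfy
$$
\Nm D=\dv c,\qquad c=1\text{ on }S,
$$
for some function $c$ on $\cC$, necessarily unique. Let $\cG$ be the group of these divisors modulo the divisors of functions $f$ with $f=1$ on $S$ and $f(\infty_i)\ne0,\infty$. This is a version of the real Prym variety used in \cite{AS}.

We extend $c$ and $f$ by $1$ on the second factor of $\cK$. They are then units of $R$ at the nodes with $\mu=0$. A real point with $sv<0$ has even multiplicity in every norm. So $c$ does not change sign along the components of $\Gamma_-\cup\Gamma_0$, and $c\geqslant0$ on $\Gamma_-$.

\begin{lemma}\label{lem5}
The group $\cG$ acts simply transitively on $J^{-1}(Q)$ by homeomorphisms.
\end{lemma}

\begin{proof}
1. Let $I_D$ be the invertible ideal of $R$ with divisor $D$. For $L\in J^{-1}(Q)$, the module $I_D\Lambda_L$ with the form $B(x,c^{-1}y)$ is a lattice. Lemma~\ref{lem3} gives $L'\in J^{-1}(Q)$ and a rational matrix $U(\lambda)=\eta U(-\lambda)\eta$ such that
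\begin{equation}\label{U}
LU=UL',\qquad U(\lambda)U(-\lambda)^T=c(L),\qquad U\Lambda_{L'}=I_D\Lambda_L .
\end{equation}
Since $c(L)\to1$ as $\lambda\to0$, the matrix $U(0)$ exists and is orthogonal. Let $\xi_i=(Fe_i/a_i,e_i)$, with $e_i\in\RR^q$; this is an eigenvector of $\hat F$ with eigenvalue $a_i$. Then $U(0)\xi_i'=\pm\xi_i$ and $U\pi'=\pm\pi$. The freedom (\ref{signs}) changes these $n$ signs independently. So there is exactly one pair $(L',U)$ with
\begin{equation}\label{norm}
U(0)\xi_i'=\xi_i\quad(1\leqslant i\leqslant q),\qquad U\pi'=\pi .
\end{equation}
Put $D\cdot L=L'$. Multiplying the matrices $U$ shows that this is an action.

2. If $L'=L$, then $U=f(L)$ for some $f\in\cK$ with $fR=I_D$ and $ff^*=c$. By (\ref{norm}), $f=1$ at the points $o_i$ and on the line $\mu=0$. As $f$ is a unit at the nodes, $f=1$ on all of $S$. The equality $ff^*=c$ gives $f(\infty_i)\neq0,\infty$. Hence $D$ is trivial in $\cG$. Conversely, such a divisor $\dv f$ acts trivially, with $U=f(L)$.

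3. Given $L$ and $L'$, choose a $\cK$-linear isomorphism $U$ of the corresponding spaces $V$ with $U\pi'=\pi$. It satisfies (\ref{U}) for some invertible ideal $I$ in place of $I_D$ and some $c$ with $c_0=1$ and $II^*=cR$. Replacing $U$ by $fU$, $f\in\cK_1^\times$, replaces $(I,c)$ by $(fI,ff^*c)$.

By the approximation theorem we may prescribe the order and the leading coefficient of $f$ at each ramification point. At the points on the parabola, choose them to make $I$ trivial. At $o_i$ and $\infty_i$, choose the orders to make $c$ finite and non-zero. Then $c(o_i)>0$, since both forms are positive for $s<0$. The leading coefficients at the points $o_i$ can now be chosen to give $c(o_i)=1$ and (\ref{norm}). This proves transitivity.

4. Fix $D$, let $L_j\to L$, and let $(L_j',U_j)$ be the corresponding pairs. Choose a polynomial $d(s)$ with $d(0)\ne0$ and $dI_D\subset R$. The matrices $dU_j$ are Laurent polynomials. On the imaginary axis $\|U_j\|^2$ is the spectral radius of $c(L_j)$. It does not depend on $j$ and is bounded near $0$ and $\infty$. Hence the $dU_j$ are polynomials with bounded degrees and coefficients.

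Let $(L',U)$ be any limit point of these pairs. It satisfies (\ref{norm}) and the first two equations (\ref{U}). The inclusion $U_j\Lambda_{L'_j}\subset I_D\Lambda_{L_j}$ says that $g(L_j)U_j$ is a Laurent polynomial for each generator $g$ of $I_D^{-1}$. This is a condition of divisibility by a fixed polynomial, so it passes to the limit. Both limiting lattices are unimodular for the same form, so the inclusion is an equality. Thus $L'=D\cdot L$, and the action of $D$ is continuous.
\end{proof}

Each marked component $\gamma$ defines a character $\theta_\gamma:\cG\to\{\pm1\}$. If $\gamma\subset\Gamma_0$, let $\theta_\gamma(D)$ be the sign of $c$ on $\gamma$. If $\gamma\subset\Gamma_+$, let $\gamma^+$ be its lift with $\mu\geqslant0$, and put $\theta_\gamma(D)=(-1)^{\deg D|_{\gamma^+}}$. This is well defined, because $\gamma^+$ is a circle or an arc with both ends in $S$.

\begin{lemma}\label{lem6}
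The homomorphism $\theta=(\theta_\gamma):\cG\to\{\pm1\}^{\kappa}$ is surjective, and its kernel is a divisible group.
\end{lemma}

\begin{proof}
1. Take $c=1+\hat v\varphi\, st/\omega$ with $\omega$ and $\varphi$ of the kind used in Lemma~\ref{lem4}. It equals $1$ at all ramification points. We can choose $\varphi$ so that $c$ is positive on $\Gamma_-$ and on the arcs of $\Gamma_0$, and has prescribed signs on the ovals of $\Gamma_0$. All zeros and poles of $c$ then split in $\tilde\cC$, so $\dv c$ is a norm. Thus the characters of the ovals of $\Gamma_0$ are independent. Let $\cG_1$ be their common kernel.

2. Define $\rho:\Pic\tilde\cC\to\cG_1$ by $\rho(D)=D-D^*$, using representatives that avoid the ramification points. Note that at a ramification point $h/h^*=(-1)^{\mathop{\rm ord}h}$ for any non-zero function $h$. It follows that $\rho$ is well defined and vanishes on the classes of the points $\infty_i$. It also vanishes on classes pulled back from $\cC$.

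We show that $\rho$ is onto. By Witt's theorem \cite{Wi}, a ternary quadratic form over the function field of a real curve is isotropic if it is indefinite at almost all real points. For $D\in\cG_1$ this applies to the diagonal form $\langle1,-v/s,-c\rangle$, so $c=ff^*$ for some $f$. We have $f=\pm1$ on $S$, and multiplication by a suitable $h/h^*$ makes $f=1$ on $S$. Then $D-\dv f$ has zero norm, so it is of the form $D_1-D_1^*$.

3. For $\gamma\subset\Gamma_+$, the value $\theta_\gamma(\rho(D))$ is the parity of $D$ on the full preimage of $\gamma$. These parities are arbitrary, so $\theta$ is surjective.

The real part of $\tilde\cC$ has one circle over each arc of $\Gamma_+$ and two circles over each oval of $\Gamma_+$. Let $\rho(D)\in\ker\theta$. Over a bounded arc, $D$ is even. Over an oval, it has the same parity on both circles, and adding a pulled-back point if necessary makes both even. Over an unbounded arc we make it even by adding a point $\infty_i$ if necessary. Now $\deg D$ is even, and a multiple of $2\infty_1$ makes it zero. None of these changes affects $\rho(D)$.

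The classes of degree zero that are even on every real circle form the identity component of the real Jacobian \cite{GH}. So $\ker\theta$ is the image of a torus, and it is divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
1. The compact manifold $J^{-1}(Q)$ has finitely many components, which are tori by the Liouville--Arnold theorem. A divisible group acts trivially on a finite set. By Lemmas \ref{lem5} and \ref{lem6}, there are at most $2^\kappa$ components. For the opposite inequality we construct locally constant functions $\Theta_\gamma:J^{-1}(Q)\to\{\pm1\}$ such that
\begin{equation}\label{Theta}
\Theta_\gamma(D\cdot L)=\theta_\gamma(D)\,\Theta_\gamma(L).
\end{equation}

On an oval $\gamma\subset\Gamma_0$ fix a point with $Q_z\ne0$. It gives a simple imaginary eigenvalue of $L(\sqrt s)$, with an eigenvector $\psi$. By (\ref{sym}), $\bar\psi^T\eta$ is a left eigenvector for the same eigenvalue, so $\bar\psi^T\eta\psi\ne0$. Let $\Theta_\gamma(L)$ be the sign of this real number. Choose a representative $D$ with no points over the fixed $s$. For $\psi=U\psi'$, equations (\ref{U}) give $\bar\psi^T\eta\psi=c\,\bar\psi'^T\eta\psi'$. This is (\ref{Theta}).

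Over a marked $\gamma\subset\Gamma_+$, the spaces $\ker(T(\sqrt s)-\sqrt v)$ form a real line bundle that depends continuously on $L$. If $\gamma$ is an oval, put $\Theta_\gamma(L)=1$ when this bundle is orientable. If $\gamma$ is an arc, the fibres at its ends are oriented by the vectors $\xi_i$ or $\pi(\sqrt s)$; put $\Theta_\gamma(L)=1$ when the two orientations agree along $\gamma$. Otherwise put $\Theta_\gamma(L)=-1$.

Locally in $s>0$ we have $U=f(L)U_0$, where $f$ generates $I_D$ and $U_0$ is regular and invertible. So the map of line bundles induced by $U$ changes sign exactly at the points of $\gamma^+$ that have odd multiplicity in $D$. By (\ref{norm}) it preserves the orientations at the ends. This proves (\ref{Theta}) and part (i).

2. The arcs of $\Gamma_+$ end at real ramification points, so there are at most $2q$ of them. At least $\lceil q/2\rceil$ of them reach infinity. The marked ovals do not meet the line $s=0$. By Harnack's inequality \cite{Har} there are at most $(q-1)(q-2)/2$ such ovals. Hence
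\begin{equation}\label{bound}
\kappa\leqslant\tfrac12(q-1)(q-2)+q+\lfloor q/2\rfloor=\lfloor q^2/2\rfloor+1 .
\end{equation}

3. To obtain equality we use Harnack's construction. Choose monic polynomials $g_1(x),\dots,g_q(x)$ such that $g_j$ has degree $j$ and simple real roots, all to the left of those of $g_{j+1}$, and $g_q=\prod(x-a_i^2)$. Put
$$
f_0=1,\qquad f_j=yf_{j-1}+\varepsilon_jg_j(x),\qquad 1\gg|\varepsilon_1|\gg\dots\gg|\varepsilon_q|>0 .
$$
Near the segment spanned by the roots of $g_j$, the curve $f_j=0$ is a graph over the $x$-axis. Together with the axis it bounds $j-1$ lenses, alternately above and below, and $yf_j$ has the same sign in all of them. Give $\varepsilon_{j+1}g_{j+1}$ the opposite sign there. Then each lens contains an oval of the next curve, and this oval survives the later steps.

After a small generic perturbation by a multiple of $y$, the curve $f_q=0$ is non-singular of degree $q$. It has $(q-1)(q-2)/2$ ovals off the axis. Replacing $y$ by $-y$ if necessary, we also have $\lfloor q/2\rfloor$ arcs in $y\geqslant0$ that join consecutive roots of $g_q$.

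For small $\delta>0$, each horizontal line in the strip $-\delta\leqslant y\leqslant0$ misses the ovals and meets the curve in $q$ distinct real points. The projective change
$$
u=\frac y{y+\delta},\qquad x'=\frac{\delta x}{y+\delta}
$$
maps the strip to the half-plane $u\leqslant0$ together with the line at infinity. Let $\tilde f(u,x')$ be the new equation, monic in $x'$. Then $\tilde f(0,x')=g_q(x')$. For $u\leqslant0$ its roots are real, simple and at least $a_q^2-C|u|$, for some constant $C$. Fix $\alpha>a_1$ and put
$$
Q(s,z)=\tilde f(\varepsilon s,\,z+2\alpha s).
$$
For $0<\varepsilon<2\alpha/C$ this polynomial is strictly positive, so $Q\in\Delta$ by Theorem~\ref{th3}.

As $\varepsilon\to0$, the polynomial $\Phi$ tends to $\prod(s^2-2\alpha s+a_i^2)$, which has $2q$ simple positive roots. So for small $\varepsilon$ the value $Q$ is generic. The branch leaving each $o_i$ to the right enters the parabola and then leaves it, and these are all the intersections with the parabola. Thus $\Gamma_+$ has $q$ arcs from the points $o_i$ to the parabola and $\lfloor q/2\rfloor$ arcs with both ends on the parabola. All the ovals constructed above are marked. This gives equality in (\ref{bound}).
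\end{proof}

\section{Conclusion}

For the irreducible Kowalevski top of any dimension, the curve $Q=0$ decides whether an integral manifold is empty, whether it is critical, and how many tori it contains when it is regular. The greatest numbers of tori for $n=3,4,5$ are $8$, $32$ and $512$.

Two features appear only for $n\geqslant4$. A node inside the parabola may give a critical or a regular value, depending on the cycles of the real curve. Also, ovals contribute to the number of tori, which links the classification of chambers to the topology of real plane curves.

We have not determined the types of the critical points or the way the tori are glued across the diagram. The tops of \cite{RS} associated with $so(n,q)$ for $q\leqslant n-2$ have a different inertia tensor and a residual symmetry group. They are not covered here.

\end{document}
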